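\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}
\newtheorem{fact}[prop]{Fact}

\def\bP{\mathbb{P}}
\def\cX{\mathcal{X}}
\def\cO{\mathcal{O}}
\def\Mor{\mathrm{Mor}}
\def\Sec{\mathrm{Sec}}
\def\Supp{\mathrm{Supp}}
\def\exc{\mathrm{exc}}
\def\maxdef{\mathrm{maxdef}}
\DeclareMathOperator{\trdeg}{trdeg}

\title[A short proof of Movable Bend-and-Break]{A short proof of Movable Bend-and-Break\\ for del Pezzo fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Movable Bend-and-Break theorem of Lehmann and Tanimoto for sections of a del Pezzo fibration over $\bP^{1}$. We move two marked points of a section into the same fiber and identify the limit by a dimension count. The argument also lowers the height bound in the theorem, and we show by example that the new bound is sharp.
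\end{abstract}

\maketitle

\section{Introduction}

Geometric Manin's Conjecture predicts the dimensions and the number of the components of the space of sections of a Fano fibration. A standard approach to such questions, going back to \cite{HRS04}, is induction on the degree: one degenerates a curve into smaller pieces and recovers its family by smoothing. For this to work the degenerate curve should be a smooth point of the moduli space, as a union of free curves is. Lehmann and Tanimoto \cite{LT24} constructed such degenerations for the following fibrations. The ground field $k$ is algebraically closed of characteristic $0$.

\begin{defi}
A del Pezzo fibration is a surjective morphism $\pi: \cX \to \bP^{1}$ with connected fibers, where $\cX$ is a projective Gorenstein terminal threefold and the general fiber is a smooth del Pezzo surface. The height of a section $C$ is $-K_{\cX/\bP^{1}} \cdot C$. A component of the space of sections $\Sec(\cX/\bP^{1})$ is dominant if its members sweep out a dense subset of $\cX$.
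\end{defi}

The main theorem of \cite{LT24}, Movable Bend-and-Break, says that when $-K_{\cX/\bP^{1}}$ is relatively ample, the sections in a dominant component of large height degenerate to a union of two free curves. In this paper we deduce it directly from the deformation theory of rational curves.

\subsection{Main results}

A component of height $h$ has expected dimension $h+2$. Our bound depends only on the amount by which components of negative height exceed this dimension.

\begin{defi}
Suppose that $-K_{\cX/\bP^{1}}$ is relatively ample. We let $\exc(\cX)$ be the smallest non-negative integer such that every component of $\Sec(\cX/\bP^{1})$ of height $h<0$ has dimension at most $h+2+\exc(\cX)$.
\end{defi}

This number exists. Indeed, if $F$ is a fiber then $-K_{\cX/\bP^{1}}+mF$ is ample for some $m$. The sections of negative height have degree less than $m$ against this divisor, so they form a bounded family.

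\begin{theo}[Movable Bend-and-Break] \label{theo:main}
Let $\pi: \cX \to \bP^{1}$ be a del Pezzo fibration with $-K_{\cX/\bP^{1}}$ relatively ample, and let $M$ be a dominant component of $\Sec(\cX/\bP^{1})$ of height
\begin{equation*}
d \geq 2\,\exc(\cX)+3.
\end{equation*}
Then the closure $\overline{M}$ of $M$ in $\overline{M}_{0,0}(\cX)$ contains a stable map with exactly two components, each of which maps birationally onto a free curve. One of these curves is a section. The other can be taken to lie in any prescribed smooth fiber and to have anticanonical degree at most $4$.
\end{theo}

\begin{rema}
Theorem \ref{theo:main} contains \cite[Theorem 1.5]{LT24} as well as its explicit form \cite[Theorem 7.2]{LT24}. The height bound $Q(\cX)$ in the latter is a maximum of six terms, two of which are
\begin{equation*}
3 \qquad \text{and} \qquad 2\,\maxdef(\cX)+2+2\max\{0,-\mathrm{neg}(\cX)\}.
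\end{equation*}
Here $\mathrm{neg}(\cX)$ is the least height of a section and $\maxdef(\cX)$ is the largest dimension of a component of negative height. If $\exc(\cX)=0$, our bound is $3 \leq Q(\cX)$. Otherwise $\exc(\cX) \leq \maxdef(\cX)-\mathrm{neg}(\cX)-2$, and our bound is at most $Q(\cX)-3$.

The case $\exc(\cX)=0$ also gives \cite[Lemma 8.1]{LT24}, without the hypothesis made there that the generic fiber contains no anticanonical conic defined over $k(\bP^{1})$. Example \ref{exam:sharp} shows that our bound is sharp for every value of $\exc(\cX)$.
\end{rema}

The proof runs as follows. We mark the points where a section meets $n$ fixed fibers, with $n$ as large as possible subject to the section still moving when these points are held fixed. We then push one more marked point into the first fiber, which forces a vertical curve to appear there. The marked points retain all $d+2$ moduli of $M$. Counting these moduli on the limit curve shows that a vertical curve in any other fiber forces the horizontal component to move in a family of larger than expected dimension. This is impossible if the horizontal component contains one of the first $n$ marked points. If it contains none of them, then it has negative height and excess dimension at least $n-1$, which the bound on $d$ excludes.

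\subsection{Relations with other work}

The proof in \cite{LT24}, surveyed in \cite{Tan19}, has three cases according to the normal bundle of a general section. The two unbalanced cases are treated on a ruled surface swept out by sections, using \cite{Shen12} and a structure theorem for non-dominant families. The balanced case is treated by Mori's Bend-and-Break and an enumeration of the possible limits, separately for even and odd heights. The sequel \cite[Theorem 8.1]{LT22} follows a similar strategy over base curves of arbitrary genus, which we do not consider here. Versions for Fano threefolds are proved in \cite{BLRT22} and \cite{Oka24} by imposing incidence with general points and general curves. The present argument needs no case division by normal bundle or parity, no structure theory for non-dominant families, and no list of possible limits.

Several of our ideas come from earlier work. Controlling a degeneration by the number of conditions that its pieces can satisfy is the method of \cite{Testa09}, \cite[Section 6]{LT24} and \cite{BLRT22}. The observation that the error is governed by the dimensions of the families of negative height is from \cite[Lemma 6.3]{LT24}. Breaking a curve by letting marked points collide is familiar from Gromov--Witten theory, and the closest use of it to ours is the Bend-and-Shatter lemma of Jovinelly, Lehmann and Riedl \cite[Lemma 2.1]{JLR25}. Lemma \ref{lemm:dominant} is essentially \cite[Lemmas 2.2 and 2.3]{LT24}, and we include their argument for completeness. What we add is the choice of points in Proposition \ref{prop:collision} and the resulting inequality \eqref{eqn:excess}.

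\section{Preliminaries}

Components are irreducible and carry the reduced structure, and rational curves are integral. We identify a section with the morphism $\sigma: \bP^{1} \to \cX$ that parametrizes it and satisfies $\pi \circ \sigma = \mathrm{id}$.

\subsection{Free curves and dominant components}

A morphism $f: \bP^{1} \to Y$ to a variety is free if its image lies in the smooth locus of $Y$ and $f^{*}T_{Y}$ is globally generated. This is an open condition. A rational curve is free if its normalization is. Apart from resolution of singularities and the properness of the space of stable maps, we use the following standard results.

\begin{fact} \label{fact:standard}
Let $Y$ be a projective variety over an algebraically closed field of characteristic $0$, and let $f: \bP^{1} \to Y$ be a morphism.
\begin{enumerate}
\item If $Y$ is smooth and $N \subset \Mor(\bP^{1},Y)$ is a subvariety such that $\bP^{1} \times N \to Y$ is dominant, then a general member of $N$ is free (\cite[II.3.10]{Kollar}).
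\item If $f$ is free, then $\Mor(\bP^{1},Y)$ is smooth at $f$ of dimension $-\deg f^{*}K_{Y}+\dim Y$ (\cite[II.1.2 and II.1.7]{Kollar}).
\item If $Y$ is a local complete intersection and the image of $f$ meets the smooth locus, then $\Mor(\bP^{1},Y)$ has dimension at least $-\deg f^{*}K_{Y}+\dim Y$ at $f$ (\cite[II.1.3]{Kollar}).
\item A Gorenstein terminal threefold has isolated cDV singularities (\cite[Corollary 5.38]{KM98}). These are hypersurface singularities, so the threefold is a local complete intersection.
\end{enumerate}
\end{fact}

If $C$ is a free section, then $N_{C/\cX}$ is globally generated and $\Sec(\cX/\bP^{1})$ is smooth at $C$ with tangent space $H^{0}(N_{C/\cX})$. The differential at $C$ of the map $\sigma \mapsto \sigma(t)$ is restriction to the fiber of $N_{C/\cX}$ over $t$.

\begin{lemm} \label{lemm:dominant}
Let $\pi: \cX \to \bP^{1}$ be a del Pezzo fibration and let $M$ be a dominant component of height $d$. Then $\dim M = d+2$, a general member of $M$ is free, and the evaluation map $M \to F$ is dominant for every smooth fiber $F$.
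\end{lemm}

\begin{proof}
The maps of degree one over the base form an open subscheme of $\Mor(\bP^{1},\cX)$ isomorphic to $\Sec(\cX/\bP^{1}) \times \mathrm{PGL}_{2}$. A general member $C$ of $M$ has $-K_{\cX} \cdot C = d+2$, so $\dim M \geq d+2$ by Fact \ref{fact:standard} (3) and (4).

Take a resolution $\phi: Y \to \cX$ which is an isomorphism over the smooth locus and for which the preimage of the singular locus is a divisor. Since $\cX$ is terminal, $E = K_{Y}-\phi^{*}K_{\cX}$ is effective and its support is this whole preimage. The strict transform $C'$ of $C$ moves in a dominant family. By Fact \ref{fact:standard} (1) and (2), it is free and
\begin{equation*}
\dim M \leq -K_{Y} \cdot C' = d+2-E \cdot C'.
\end{equation*}
As $C'$ is not contained in $E$, we conclude that $\dim M = d+2$ and that $C'$ is disjoint from $E$. Hence $C$ is free. In particular the differential of $M \to F$ is surjective at $C$.
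\end{proof}

\subsection{Counting parameters}

We record dimension counts by transcendence degrees. Fix an algebraically closed field $\Omega$ of infinite transcendence degree over $k$. An $\Omega$-point $u$ of a $k$-scheme locally of finite type has a field of definition $k(u) \subset \Omega$. We regard an integral curve over $\Omega$ as a point of the Hilbert scheme, and a $1$-cycle as the tuple of its components. For tuples $u,v$ of points and curves we set
\begin{equation*}
\delta(u) = \trdeg_{k} k(u), \qquad \delta(u \mid v) = \trdeg_{k(v)} k(u,v).
\end{equation*}
Thus $\delta(u)$ is the dimension of the closure of $u$ over $k$, and $\delta(u \mid v)$ is the number of parameters left in $u$ once $v$ is fixed. An $\Omega$-point $u$ of a $k$-variety $V$ is called generic if $\delta(u) = \dim V$; it then lies in every non-empty open subset defined over $k$. We use three rules:
\begin{itemize}
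\item $\delta(u) \leq \delta(u,v) = \delta(v)+\delta(u \mid v)$, and likewise with a further tuple held fixed;
\item $\delta(u \mid v)$ does not increase when $k(v)$ is enlarged;
\item $\delta(x \mid T) \leq 1$ if $x$ is a point on the $1$-cycle $T$.
\end{itemize}

\subsection{Rational curves on surfaces}

\begin{lemm} \label{lemm:onecurve}
Let $k' \subset \Omega$ be an algebraically closed field of finite transcendence degree over $k$, and let $S$ be a smooth projective surface over $k'$. If a rational curve $R \subset S_{\Omega}$ is not defined over $k'$, then $R$ is free and
\begin{equation*}
1 \leq \trdeg_{k'} k'(R) \leq -K_{S} \cdot R-1.
\end{equation*}
\end{lemm}

\begin{proof}
The first inequality restates the hypothesis. The birational parametrizations $\bP^{1} \to R$ form a $\mathrm{PGL}_{2}$-torsor, so we may choose one, $\nu$, with $\trdeg_{k'} k'(\nu) = \trdeg_{k'} k'(R)+3$. Let $N \subset \Mor(\bP^{1},S)$ be the closure of $\nu$ over $k'$. The map $\bP^{1} \times N \to S$ is dominant, for otherwise the closure of its image would be a curve over $k'$ whose base change is $R$. By Fact \ref{fact:standard} (1) and (2), $\nu$ is free and $\trdeg_{k'} k'(\nu) = \dim N \leq -K_{S} \cdot R+2$.
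\end{proof}

\begin{lemm} \label{lemm:cycles}
Let $S$ be a smooth del Pezzo surface over $k$. Let $T = R_{1}+\cdots+R_{m}$ be a sum of rational curves on $S_{\Omega}$, not necessarily distinct, which contains a generic point of $S$. Set $e = -K_{S} \cdot T$ and let $y$ be any $\Omega$-point of $T$. Then:
\begin{enumerate}
\item $\delta(T) \leq e-1$;
\item $\delta(T \mid y) \leq e-2$;
\item if $y$ is generic in $S$ and equality holds in (2), then $m=1$ and $T$ is free.
\end{enumerate}
\end{lemm}

\begin{proof}
Each component satisfies $\delta(R_{j}) \leq -K_{S} \cdot R_{j}-1$. This follows from the ampleness of $-K_{S}$ if $R_{j}$ is defined over $k$, and from Lemma \ref{lemm:onecurve} otherwise. Hence $\delta(T) \leq e-m$. This proves (1), and also (2) when $m \geq 2$.

Now suppose that $m=1$ or that $y$ is generic. In both situations some component, say $R_{1}$, contains $y$ and contains a generic point of $S$. Then $R_{1}$ is not defined over $k$, so by Lemma \ref{lemm:onecurve} it is free and $-K_{S} \cdot R_{1} \geq 2$. Let $k'$ be the algebraic closure of $k(y)$ in $\Omega$ and blow up $S_{k'}$ at $y$. The strict transform of $R_{1}$ has anticanonical degree at most $-K_{S} \cdot R_{1}-1$. Either it is defined over $k'$ or Lemma \ref{lemm:onecurve} applies to it, and either way $\delta(R_{1} \mid y) \leq -K_{S} \cdot R_{1}-2$. Adding the bounds for the other components gives $\delta(T \mid y) \leq e-m-1$. This proves (3) and the remaining case of (2).
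\end{proof}

\section{Stable maps through two points of a fiber}

The next proposition constructs the degeneration, together with marked points that retain all the moduli of the original family.

\begin{prop} \label{prop:collision}
Let $\pi: \cX \to \bP^{1}$ be a del Pezzo fibration, let $F_{1}$ be a smooth fiber, and let $M$ be a dominant component of height $d \geq 1$. There exist an integer $n \geq d/2$, smooth fibers $F_{2},\ldots,F_{n}$ over $k$ which are distinct from each other and from $F_{1}$, and $\Omega$-points
\begin{equation*}
x_{0}, x_{1} \in F_{1}, \quad x_{2} \in F_{2}, \quad \ldots, \quad x_{n} \in F_{n}
\end{equation*}
such that:
\begin{enumerate}
\item $\delta(x_{0},\ldots,x_{n}) = d+2$;
\item $x_{i}$ is generic in $F_{i}$ for $1 \leq i \leq n$;
\item $x_{0} \neq x_{1}$;
\item the image of some stable map in $\overline{M}(\Omega)$ contains all the $x_{i}$.
\end{enumerate}
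\end{prop}

Note that (2) concerns each point separately. The points need not be independent of one another.

\begin{proof}
Extend $F_{1}$ to a sequence of distinct smooth fibers $F_{i} = \pi^{-1}(t_{i})$, and let $V_{m}$ be the closure of the image of the evaluation map $M \to F_{1} \times \cdots \times F_{m}$. At a free section $C$ the differential of this map has kernel $H^{0}(N_{C/\cX}(-t_{1}-\cdots-t_{m}))$, which vanishes for large $m$. So by Lemma \ref{lemm:dominant} there is a smallest $n \geq 0$ with $\dim V_{n+1} = \dim M = d+2$. Since $\dim V_{n+1} \leq 2n+2$ we have $n \geq d/2 > 0$, and by minimality $\dim V_{n} < d+2$.

Let $W$ be the closure of the image of
\begin{equation*}
\bP^{1} \times M \to \cX \times V_{n}, \qquad (t,\sigma) \mapsto (\sigma(t), \sigma(t_{1}), \ldots, \sigma(t_{n})).
\end{equation*}
It is irreducible of dimension at most $d+3$, and it maps onto $\bP^{1}$ through the factor $\cX$. Its fiber over $t_{n+1}$ contains a copy of $V_{n+1}$. Therefore $\dim W = d+3$, and every fiber of $W \to \bP^{1}$ has pure dimension $d+2$.

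The fiber over $t_{1}$ lies in $F_{1} \times V_{n}$ and contains the irreducible set
\begin{equation*}
\Delta = \{ (z_{0},z_{1},\ldots,z_{n}) \in F_{1} \times V_{n} \mid z_{0} = z_{1} \} \cong V_{n}.
\end{equation*}
Let $Z$ be a component of this fiber containing $\Delta$, and let $(x_{0},\ldots,x_{n})$ be a generic point of $Z$. Then (1) holds since $\dim Z = d+2$. By Lemma \ref{lemm:dominant} the set $\Delta$ dominates each $F_{i}$, so $Z$ does too, which gives (2). Since $\dim \Delta < \dim Z$, we get (3). Finally, $\overline{M}$ is proper, so the tuples that lie on the image of a member of $\overline{M}$ form a closed subset of $\cX^{n+1}$. This subset contains a dense subset of $W$ and hence all of $W$, which gives (4).
\end{proof}

\section{Movable Bend-and-Break}

We now show that the stable map supplied by Proposition \ref{prop:collision} already has the required form.

\begin{proof}[Proof of Theorem \ref{theo:main}]
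Let $F_{1}$ be the prescribed smooth fiber. Apply Proposition \ref{prop:collision}, and let $f: D \to \cX_{\Omega}$ be a stable map in $\overline{M}(\Omega)$ through $x_{0},\ldots,x_{n}$. Since $f_{*}D$ has degree one over $\bP^{1}$, we can write
\begin{equation*}
f_{*}D = C_{0}+\sum_{i \in I} T_{i}+T'.
\end{equation*}
Here $C_{0}$ is a section, $I$ is a subset of $\{1,\ldots,n\}$, each $T_{i}$ is a non-zero sum of rational curves in $F_{i}$, and $T'$ is an effective cycle supported in fibers other than $F_{1},\ldots,F_{n}$. Let $d_{0}$, $e_{i}$ and $e'$ be the degrees of $C_{0}$, $T_{i}$ and $T'$ against $-K_{\cX/\bP^{1}}$, so that
\begin{equation} \label{eqn:degree}
d = d_{0}+\sum_{i \in I} e_{i}+e'.
\end{equation}
By relative ampleness $e' \geq 0$, with equality only if $T'=0$. By adjunction each $F_{i}$ is a del Pezzo surface and $e_{i} = -K_{F_{i}} \cdot T_{i}$.

Let $y_{i}$ be the point $C_{0} \cap F_{i}$, which is defined over $k(C_{0})$. If $i \notin I$, then $f(D) \cap F_{i} = \{y_{i}\}$, so $x_{i} = y_{i}$. As $x_{0} \neq x_{1}$, we see also that $1 \in I$. If $i \in I$, then $y_{i} \in T_{i}$ because $f(D)$ is connected, and so $f(D) \cap F_{i} = \Supp(T_{i})$. Thus $x_{0} \in T_{1}$, and for each $i \in I$ the cycle $T_{i}$ contains the generic point $x_{i}$. In particular Lemma \ref{lemm:cycles} applies to $T_{i}$ and $y_{i}$.

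\medskip

\noindent \textbf{Step 1: the dimension count.}
We count the parameters in $(x_{0},\ldots,x_{n})$ by choosing first $C_{0}$, then the cycles $T_{i}$, and then the $|I|+1$ marked points that lie on these cycles. By Lemma \ref{lemm:cycles} (2),
\begin{equation} \label{eqn:count}
\begin{aligned}
d+2 & \leq \delta(C_{0})+\sum_{i \in I} \delta(T_{i} \mid y_{i})+|I|+1 \\
& \leq \delta(C_{0})+\sum_{i \in I} (e_{i}-2)+|I|+1.
\end{aligned}
\end{equation}
Substituting \eqref{eqn:degree}, we obtain
\begin{equation} \label{eqn:excess}
\delta(C_{0})-(d_{0}+2) \geq e'+(|I|-1).
\end{equation}

\medskip

\noindent \textbf{Step 2: $C_{0}$ lies in a dominant component.}
Suppose that $|I| = n$. Then every marked point lies on some $T_{i}$, and we can count without using $C_{0}$. Lemma \ref{lemm:cycles} (1) gives
\begin{equation*}
d+2 \leq \sum_{i=1}^{n} (e_{i}-1)+n+1 \leq d-d_{0}+1,
\end{equation*}
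so $d_{0}<0$. The left side of \eqref{eqn:excess} is therefore at most $\exc(\cX)$. Thus $n-1 \leq \exc(\cX)$ and $d \leq 2n \leq 2\,\exc(\cX)+2$, contrary to our hypothesis.

Hence there is an index $i \notin I$, and for this index $y_{i} = x_{i}$ is generic in $F_{i}$. Let $M_{0}$ be a component of $\Sec(\cX/\bP^{1})$ containing $C_{0}$. The closure of the locus swept out by $M_{0}$ is irreducible, contains the surface $F_{i}$, and maps onto $\bP^{1}$. So it is all of $\cX$.

\medskip

\noindent \textbf{Step 3: equality holds throughout.}
By Lemma \ref{lemm:dominant} we have $\delta(C_{0}) \leq \dim M_{0} = d_{0}+2$. Both terms on the right of \eqref{eqn:excess} are non-negative, so
\begin{equation*}
T' = 0, \qquad I = \{1\}, \qquad \delta(C_{0}) = d_{0}+2,
\end{equation*}
and both inequalities in \eqref{eqn:count} are equalities. In particular $C_{0}$ is generic in $M_{0}$. By Lemma \ref{lemm:dominant}, $C_{0}$ is free and $y_{1}$ is generic in $F_{1}$. Since $\delta(T_{1} \mid y_{1}) = e_{1}-2$, Lemma \ref{lemm:cycles} (3) shows that $T_{1}$ is a single rational curve of multiplicity one, free in $F_{1}$. The smooth fiber $F_{1}$ lies in the smooth locus of $\cX$ and has trivial normal bundle, so $T_{1}$ is free in $\cX$ as well. Moreover $d+2 \leq \delta(C_{0})+\delta(x_{0},x_{1}) \leq d_{0}+6$, so $e_{1} = d-d_{0} \leq 4$.

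As $f_{*}D = C_{0}+T_{1}$, exactly two components of $D$ are not contracted, and they map birationally onto $C_{0}$ and $T_{1}$. By stability, a contracted component has valence at least three in the dual tree of $D$. So this tree has at most two leaves. It is therefore a path, and no component is contracted.

It remains to return from $\Omega$ to $k$. Spread $f$ out to a family of two-component stable maps over a $k$-variety $U$, with the vertical component mapping into $F_{1}$. The induced map $U \to \overline{M}_{0,0}(\cX)$ sends the generic point, and hence all of $U$, into $\overline{M}$. Being free and being birational onto the image are open conditions, so a general $k$-point of $U$ gives the required stable map.
\end{proof}

\section{An example}

The following example shows that the bound in Theorem \ref{theo:main} cannot be lowered for any value of $\exc(\cX)$.

\begin{exam} \label{exam:sharp}
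Fix $m \geq 1$ and let $\cX \to \bP^{1}$ be the bundle of one-dimensional subspaces of $\mathcal{E} = \cO \oplus \cO(m)^{\oplus 2}$. A section corresponds to a subbundle $\cO(-j) \subset \mathcal{E}$ with $j \geq -m$. Its normal bundle is $(\mathcal{E}/\cO(-j))(j)$, so its height is $2m+3j$. For each $j \geq -m$ these sections form a dense open subset of the projectivization of $H^{0}(\mathcal{E}(j))$.

If $j<0$, all of these sections lie in the divisor defined by $\cO(m)^{\oplus 2} \subset \mathcal{E}$, so none of them is free. They move in dimension $2m+2j+1$, which exceeds the expected dimension by $-j-1$. The excess is largest for $j=-m$, where the height is $-m$. Since every section of negative height has $j<0$, we find that $\exc(\cX) = m-1$.

Since $\mathcal{E}$ is globally generated, the sections with $j=0$ form a dominant component. Its height is $2m = 2\,\exc(\cX)+2$. There is no free section of smaller height, so these sections cannot degenerate to a union of two free curves.
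\end{exam}

\end{document}
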